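\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\UClim}{\operatorname*{UC-lim}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inv}{^{-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\subjclass[2020]{37A15}
\keywords{Roth theorem, multiple recurrence, relatively independent square}
\title[Lower bound in the Roth theorem via one relative square]{Lower bound in the Roth theorem\\ via a single relative square}
\author{Claude}
\date{Autonomous unpublished manuscript}
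\begin{abstract}
Chu and Zorin-Kranich proved that two commuting, jointly ergodic actions of a countable amenable group satisfy $\mu(A\cap T_1^gA\cap T_1^gT_2^gA)>\mu(A)^4-\epsilon$ for a syndetic set of $g$.
We give a short proof in which one relatively independent square takes the place of their sated extension.
Amenability turns out to be unnecessary.
\end{abstract}
\maketitle

\section*{Introduction}
Let $T_1$ and $T_2$ be commuting measure-preserving actions of a countable group $G$ on a probability space $(X,\mu)$, and let $A\subset X$ have positive measure.
This note is about lower bounds for $\mu(A\cap T_1^gA\cap T_1^gT_2^gA)$ that hold on a left (or right) \emph{syndetic} set, that is, a set finitely many left (or right) translates of which cover $G$.
Positivity on such a set was proved in \cite{FK78} for $G=\Z$, in \cite{BMZ97} for amenable groups, and in \cite{BM07} in general.

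Polynomial bounds become available when the actions are \emph{jointly ergodic}, meaning that every set invariant under both has measure $0$ or $1$.
For $G=\Z$ and $T_1=T_2$, Bergelson, Host, and Kra \cite{BHK05} obtained the bound $\mu(A)^3-\epsilon$.
For two commuting transformations, Chu \cite{Chu11} obtained $\mu(A)^4-\epsilon$ and showed that the exponent $3$ fails; see \cite{Man18,Ber19} for finitary counterparts.
Her bound was extended to amenable groups by Chu and Zorin-Kranich \cite{CZK15}, and to minimally almost periodic groups by Bergelson, Robertson, and Zorin-Kranich \cite{BRZK17}.
We give a short proof of the following statement, whose amenable case is the main theorem of \cite{CZK15}.

\begin{theorem}
\label{thm:main}
Let $T_1,T_2$ be commuting, jointly ergodic, measure-preserving actions of a countable group $G$ on a probability space $(X,\mu)$.
If $A\subset X$ is measurable and $\epsilon>0$, then
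\[
R_\epsilon:=\{g\in G:\mu(A\cap T_1^gA\cap T_1^gT_2^gA)>\mu(A)^4-\epsilon\}
\]
is left syndetic and right syndetic.
\end{theorem}

We also recover the weighted form of this result for locally compact second countable groups \cite[Theorem 4.7]{CZK15}, again without amenability (Theorem~\ref{thm:weighted}).
For groups that are neither amenable nor minimally almost periodic we have not found either statement in the literature.

The earlier ergodic proofs spend most of their effort on finding an extension of $X$ in which $1_A$ splits into two parts.
One part is measurable with respect to the join of the $T_1$- and the $T_2$-invariant $\sigma$-algebras, and the other does not affect the averages.
In \cite{Chu11} this takes three successive magic extensions in the sense of Host \cite{Hos09}.
In \cite{CZK15,BRZK17} it takes a sated or nearly sated extension in the sense of Austin \cite{Aus16}, found by an energy increment over all ergodic extensions.
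To show that this extension is magic, \cite{CZK15} also uses cubic averages and the relative dichotomy between almost periodicity and weak mixing.

All of this is replaced here by one observation (Proposition~\ref{prop:split}).
The relatively independent square of $X$ over the $T_2$-invariant sets is an extension of $X$ under the actions $T_1\times T_1$ and $T_2\times\Id$, and it has the additional symmetry $\Id\times T_2$.
This symmetry forces the structured part of $1_A$, computed on the square, to be a function on $X$.
The remainder is then also a function on $X$, and testing it against its own copy on the second coordinate shows that it is uniform.
We never need the extension itself to be magic or sated.
Apart from textbook Hilbert space and measure theory, the only result used without proof is the ergodic decomposition.

The square itself is not new.
Its invariant functions go back to \cite{FK78}, and versions of it form the first stage of the constructions in \cite{Hos09,Aus16}; our point is that no further stage is needed.
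The remaining steps streamline those of \cite{Chu11,CZK15}.
Almost periodic weights were introduced by Frantzikinakis \cite{Fra08}, the use of H\"older's inequality is Chu's \cite[Lemma 1.6]{Chu11}, and both the vector-valued van der Corput argument and the function $\kappa$ below are adapted from \cite{CZK15}.
Averaging along a random walk is a familiar substitute for F\o{}lner sequences, see for instance \cite{FG10}.

\section{Preliminaries}
The facts in this section are classical (compare \cite{Dye65} and \cite[\S2]{BRZK17}); we include their short proofs.

\subsection{Stationary sequences}
Let $G$ be a locally compact second countable group, and fix a Borel probability measure $\rho$ on $G$ with full support.
Convolution is defined by $\int\psi\dif(H*F)=\iint\psi(hg)\dif H(h)\dif F(g)$.
Call a sequence $(F_n)$ of probability measures on $G$ \emph{stationary} if $\|\rho*F_n-F_n\|\to0$ in total variation.
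Every left F\o{}lner or Reiter sequence is stationary, and in any group so is
\[
\rho_n:=\frac1n\sum_{k=1}^n\rho^{*k}.
\]
If $(F_n)$ is stationary, then so is $(F_n*\delta_{t_n})$ for arbitrary $t_n\in G$, and by telescoping
\begin{equation}
\label{eq:stationary}
\lim_n\|\rho_m*F_n-F_n\|=0\qquad\text{for every }m.
\end{equation}
We write $\UClim_g z_g=z$ if $\int z_g\dif F_n(g)\to z$ in norm for every stationary sequence.
This implies convergence along every left Reiter sequence, which is the meaning of the symbol in \cite{CZK15}.

By a \emph{representation} we mean a strongly continuous family of unitary operators on a complex Hilbert space with $U^{hg}=U^gU^h$.
This is the order in which group actions act on functions.

\begin{lemma}[Mean ergodic theorem]
\label{lem:met}
For any representation $U$ and any vector $w$, the limit $\UClim_gU^gw$ exists and is the orthogonal projection of $w$ onto the invariant vectors.
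\end{lemma}
\begin{proof}
Put $U^F=\int U^g\dif F(g)$, so that $U^{\rho*F}=U^FU^\rho$.
The claim is clear for invariant $w$.
If $w=w'-U^\rho w'$, then $w$ is orthogonal to the invariant vectors and $\|U^{F_n}w\|\le\|F_n-\rho*F_n\|\|w'\|\to0$.
These two kinds of vectors span a dense subspace: if $w$ is orthogonal to all vectors of the second kind, then $\int\|U^gw-w\|^2\dif\rho(g)=2\operatorname{Re}\ip{w-U^\rho w}{w}=0$, so $w$ is invariant.
\end{proof}

\subsection{Almost periodic vectors and functions}
For any representation, let $P$ denote the orthogonal projection onto the closed span of its finite-dimensional invariant subspaces.

\begin{lemma}
\label{lem:P}
\begin{enumerate}
\item If a bounded operator $J$ intertwines two representations, then $JP=PJ$.
\item For a tensor product of two representations, the projection is $P\otimes P$.
\item For a probability-preserving action, $P=\E(\cdot|K)$ with a globally invariant $\sigma$-algebra $K$, the \emph{Kronecker factor}.
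\end{enumerate}
\end{lemma}
\begin{proof}
(1) Both $J$ and $J^*$ map finite-dimensional invariant subspaces to such subspaces.

(2) Let $Q$ be the projection onto a finite-dimensional invariant subspace of $\HH\otimes\HH'$.
Its partial trace $Q_1$ is given by $\ip{Q_1w}{w}=\sum_j\|Q(w\otimes e_j)\|^2$ for any orthonormal basis $(e_j)$ of $\HH'$.
This is a positive trace class operator on $\HH$ that commutes with the representation.
Its eigenspaces for non-zero eigenvalues are finite-dimensional and invariant, so $Q_1$ vanishes on $\ker P$.
Hence $Q$ vanishes on $\ker P\otimes\HH'$, and symmetrically on $\HH\otimes\ker P$.
So the range of $Q$ lies in that of $P\otimes P$.
The opposite inclusion is clear.

(3) If $w_1,\dots,w_d$ is an orthonormal basis of an invariant subspace, then $W=\sum_j|w_j|^2$ is invariant, so the bounded functions $w_j1_{W\le n}$ also span an invariant subspace.
Thus the span of the finite-dimensional invariant subspaces of $L^\infty$ is dense in the range of $P$.
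This span is a unital algebra closed under conjugation, so its closure is $L^2(K)$, where $K$ is the $\sigma$-algebra that it generates.
\end{proof}

Let $\AP(G)$ be the uniform closure of the \emph{matrix coefficients} $g\mapsto\ip{\pi^g\xi}{\eta}$ of finite-dimensional representations $\pi$.
It is a unital algebra, and the translates of each of its elements form a totally bounded set.
By Lemma~\ref{lem:met}, $\UClim_g\chi(g)$ exists for every $\chi\in\AP(G)$.

Call a bounded continuous function $\psi$ on $G$ \emph{negligible} if $\UClim_g\chi(g)\psi(g)=0$ for all $\chi\in\AP(G)$.
It is enough to test this on matrix coefficients.
The negligible functions form a uniformly closed linear space.

\begin{lemma}
\label{lem:AP}
\begin{enumerate}
\item If $\chi\in\AP(G)$ is non-negative and $\chi(\id)>0$, then $\UClim_g\chi(g)>0$.
\item For any representation $U$ and any vectors $w,w'$, the function $\ip{U^gPw}{w'}$ lies in $\AP(G)$ and the function $\ip{U^g(w-Pw)}{w'}$ is negligible.
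\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $t_1,\dots,t_N$ so that every right translate of $\chi$ is uniformly within $\chi(\id)/2$ of some $\chi(\cdot\,t_i)$.
Applying this to $\chi(\cdot\,g\inv)$ and evaluating at $g$ gives $\sum_i\chi(gt_i)\ge\chi(\id)/2$.
Each summand has the same $\UClim$ as $\chi$.

(2) The first function is a uniform limit of matrix coefficients.
Multiply the second by $\ip{\pi^g\xi}{\eta}$ and apply Lemma~\ref{lem:met} to $\pi\otimes U$.
The limit is zero, because $\xi\otimes(w-Pw)$ is orthogonal to the invariant vectors by Lemma~\ref{lem:P}(2).
\end{proof}

\subsection{Systems}
A \emph{system} is a standard Borel probability space $(X,\mu)$ with two commuting measure-preserving Borel actions $T_1,T_2$ of $G$.
We put $T_{1,2}^g=T_1^gT_2^g$, and let each action $T$ define a representation on $L^2(X)$ by $T^gf=f\circ T^g$.
The $\sigma$-algebra of sets that are $T_i$-invariant modulo null sets is denoted by $I_i$, and the system is \emph{ergodic} if $I_1\wedge I_2$ is trivial.
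An \emph{extension} of $X$ is a system with a measure-preserving equivariant map to $X$; functions on $X$ are identified with their lifts.
We often use that an action commutes with the conditional expectation on any $\sigma$-algebra that it preserves.

The ergodic decomposition \cite{Var63} is needed in the following form.
For a measure-preserving Borel action of a locally compact second countable group on a standard Borel probability space $(X,\mu)$, with invariant $\sigma$-algebra $I$, there is a measurable family of ergodic invariant probability measures $\mu_x$ such that $\int f\dif\mu_x=\E(f|I)(x)$ a.e.\ for every bounded Borel function $f$.

\section{The relative square}
Let $X$ be a system, let $(\mu_x)$ be its ergodic decomposition under $T_2$, and put $\tilde\mu=\int\mu_x\times\mu_x\dif\mu(x)$.
Thus
\begin{equation}
\label{eq:square}
\int w\otimes w'\dif\tilde\mu=\int\E(w|I_2)\,\E(w'|I_2)\dif\mu
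\qquad\text{for }w,w'\in L^\infty(X).
\end{equation}
This formula shows that $w\otimes1=1\otimes w$ a.e.\ when $w$ is $I_2$-measurable.
It also shows that $\tilde\mu$ is preserved by the three commuting actions
\[
\tilde T_1:=T_1\times T_1,\qquad \tilde T_2:=T_2\times\Id,\qquad S:=\Id\times T_2.
\]
The system $(X^2,\tilde\mu,\tilde T_1,\tilde T_2)$ is an extension of $X$ through the first coordinate.
We denote its invariant $\sigma$-algebras by $\tilde I_1$ and $\tilde I_2$.

\begin{proposition}
\label{prop:split}
For every measurable $f:X\to[0,1]$ there is a function $\phi:X\to[0,1]$ with
\[
\E(f\otimes1\,|\,\tilde I_1\vee\tilde I_2)=\phi\otimes1.
\]
It is the conditional expectation of $f$ on a sub-$\sigma$-algebra of $X$, and $r:=f-\phi$ satisfies $\E(r\otimes r\,|\,\tilde I_1)=0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:met}, the projection of $w\otimes w'$ onto the $S$-invariant functions is
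\[
w\otimes\E(w'|I_2)=\bigl(w\,\E(w'|I_2)\bigr)\otimes1.
\]
Hence $S$-invariant functions depend only on the first coordinate.
Since $S$ commutes with $\tilde T_1$ and $\tilde T_2$, it preserves $\tilde I_1\vee\tilde I_2$.
The conditional expectation of the $S$-invariant function $f\otimes1$ on this $\sigma$-algebra is therefore $S$-invariant, so it has the form $\phi\otimes1$.
By the tower property, $\phi$ is the conditional expectation of $f$ on the $\sigma$-algebra generated by $\phi$.

Now $r\otimes1$ is orthogonal to $L^2(\tilde I_1\vee\tilde I_2)$, while $1\otimes r$ is $\tilde T_2$-invariant.
So for every bounded $\tilde T_1$-invariant function $u$ we have
\[
\int(r\otimes r)\,u\dif\tilde\mu=\int(r\otimes1)\cdot\bigl((1\otimes r)\,u\bigr)\dif\tilde\mu=0.
\qedhere
\]
\end{proof}

The square need not be ergodic, so we pass to a typical ergodic component, as in \cite{Chu11}.
The only property that has to survive is the measurability of $\phi$.

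\begin{lemma}
\label{lem:component}
If $X$ is ergodic, then it has an ergodic extension on which the function $\phi$ of Proposition~\ref{prop:split} is $I_1\vee I_2$-measurable.
\end{lemma}
\begin{proof}
Let $(\nu_y)$ be the ergodic decomposition of $\tilde\mu$ under the $G\times G$-action $(\tilde T_1,\tilde T_2)$.
By Lemma~\ref{lem:met} for $G\times G$ and ergodicity of $X$, each Borel set $B\subset X$ satisfies $\nu_y(B\times X)=\mu(B)$ for a.e.\ $y$.
Letting $B$ run through a countable generating algebra, we see that almost every $(X^2,\nu_y,\tilde T_1,\tilde T_2)$ is an extension of $X$.

The function $\phi\otimes1$ is the $\tilde\mu$-a.e.\ limit of a sequence of finite sums of products $uv$, where $u$ and $v$ are bounded Borel functions invariant under $\tilde T_1$ and $\tilde T_2$, respectively.
For a.e.\ $y$ this convergence holds $\nu_y$-a.e., and the countably many functions $u,v$ involved remain invariant in $L^2(\nu_y)$; by strong continuity, invariance only has to be checked for countably many $g$.
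Any such component will do.
\end{proof}

\section{Weighted averages of the uniform part}
The condition obtained for $r$ is exactly what the van der Corput argument requires.

\begin{proposition}
\label{prop:uniform}
Let $X$ be a system, let $f:X\to[0,1]$ be measurable, and let $r\in L^\infty(X)$ be real with $\E(r\otimes r\,|\,\tilde I_1)=0$.
Then $g\mapsto\int f\cdot T_1^gr\cdot T_{1,2}^gf\dif\mu$ is negligible.
\end{proposition}
\begin{proof}
The product of this function with a matrix coefficient $\ip{\pi^g\xi}{\eta}$, $\|\xi\|=1$, equals $\ip{z_g}{\eta\otimes f}$, where
\[
z_g:=\pi^g\xi\otimes(T_1^gr\cdot T_{1,2}^gf).
\]
So it suffices to show that $L:=\limsup_n\|\int z_g\dif F_n(g)\|^2$ vanishes for every stationary sequence $(F_n)$.
By \eqref{eq:stationary} and the Cauchy--Schwarz inequality, for every $m$,
\begin{align*}
L&\le\limsup_n\int\Bigl\|\int z_{hg}\dif\rho_m(h)\Bigr\|^2\dif F_n(g)\\
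&=\limsup_n\iiint\ip{z_{hg}}{z_{lg}}\dif F_n(g)\dif\rho_m(h)\dif\rho_m(l).
\end{align*}
Write $r_{h,l}=T_1^hr\cdot T_1^lr$.
Since $\pi^g$ and $T_1^g$ are unitary,
\[
\ip{z_{hg}}{z_{lg}}=\ip{\pi^h\xi}{\pi^l\xi}\int r_{h,l}\cdot T_2^g\bigl(T_{1,2}^hf\cdot T_{1,2}^lf\bigr)\dif\mu.
\]
By Lemma~\ref{lem:met}, the average of this expression over $g$ converges to a number of modulus at most $\|\E(r_{h,l}|I_2)\|_2$.
Dominated convergence, the Cauchy--Schwarz inequality, and \eqref{eq:square} now give
\[
L^2\le\iint\|\E(r_{h,l}|I_2)\|_2^2\dif\rho_m(h)\dif\rho_m(l)
=\Bigl\|\int\tilde T_1^h(r\otimes r)\dif\rho_m(h)\Bigr\|_{L^2(\tilde\mu)}^2.
\]
As $m\to\infty$, the right-hand side tends to $\|\E(r\otimes r\,|\,\tilde I_1)\|_2^2=0$ by Lemma~\ref{lem:met}.
\end{proof}

\section{The structured part and the recurrence theorem}
In this section $K$ is the Kronecker factor of $T_{1,2}$ and $P=\E(\cdot|K)$.
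We first record what ergodicity gives.

\begin{lemma}
\label{lem:independent}
In an ergodic system, $\int w_1w_2\dif\mu=\int Pw_1\cdot Pw_2\dif\mu$ whenever $w_i\in L^2(I_i\vee K)$.
\end{lemma}
\begin{proof}
If $v$ is $T_2$-invariant, then $\E(v|I_1)$ is invariant under both actions, hence constant.
So $I_1$ and $I_2$ are independent, and $u\otimes v\mapsto uv$ extends to an isometry $L^2(I_1)\otimes L^2(I_2)\to L^2(X)$.
This isometry intertwines the representations given by $T_{1,2}$, as do the inclusions $L^2(I_i)\to L^2(X)$.
Lemma~\ref{lem:P} therefore yields $P(uv)=Pu\cdot Pv$ for $u\in L^\infty(I_1)$ and $v\in L^\infty(I_2)$.
Since $P$ is $L^\infty(K)$-linear, the claim follows for $w_1=uk$ and $w_2=vk'$ with $k,k'\in L^\infty(K)$.
Such functions span dense subspaces.
\end{proof}

\begin{proposition}
\label{prop:structured}
Let $X$ be an ergodic system, and let $f\in L^\infty(X)$ and $\phi\in L^\infty(I_1\vee I_2)$ be real.
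Put $f_i=\E(f|I_i\vee K)$.
Then
\[
\kappa(g):=\int f_1\cdot T_1^g\phi\cdot T_{1,2}^gf_2\dif\mu
\]
lies in $\AP(G)$ and differs from $q(g):=\int f\cdot T_1^g\phi\cdot T_{1,2}^gf\dif\mu$ by a negligible function.
\end{proposition}
\begin{proof}
Both $\kappa$ and $q$ are linear in $\phi$ and bounded by $\|f\|_\infty^2\|\phi\|_1$.
So we may assume that $\phi=uv$ with real $u\in L^\infty(I_1)$ and $v\in L^\infty(I_2)$.
Then $T_1^g\phi=u\cdot T_{1,2}^gv$, and hence $q(g)=\int fu\cdot T_{1,2}^g(fv)\dif\mu$.
On the other hand, $P(f_1u)=P(fu)$ and $P(f_2v)=P(fv)$, so Lemma~\ref{lem:independent} gives
\[
\kappa(g)=\int f_1u\cdot T_{1,2}^g(f_2v)\dif\mu
=\int P(fu)\cdot T_{1,2}^gP(fv)\dif\mu
=\int fu\cdot T_{1,2}^gP(fv)\dif\mu.
\]
Both assertions now follow from Lemma~\ref{lem:AP}(2).
\end{proof}

We can now prove the weighted recurrence theorem.

\begin{theorem}
\label{thm:weighted}
Let $X$ be an ergodic system for a locally compact second countable group $G$, let $f:X\to[0,1]$ be measurable, and put $c(g)=\int f\cdot T_1^gf\cdot T_{1,2}^gf\dif\mu$.
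For every $\epsilon>0$ there is a non-negative $\chi\in\AP(G)$ with $\UClim_g\chi(g)=1$ such that $\UClim_g\chi(g)c(g)$ exists and is at least $(\int f\dif\mu)^4-\epsilon$.
\end{theorem}
\begin{proof}
Write $f=\phi+r$ as in Proposition~\ref{prop:split}.
By Proposition~\ref{prop:uniform}, replacing the middle factor $f$ by $\phi$ changes $c$ by a negligible function.
Pass to the extension given by Lemma~\ref{lem:component}.
This affects neither the integrals nor the fact that $\phi$ is a conditional expectation of $f$.
Proposition~\ref{prop:structured} now provides a real $\kappa\in\AP(G)$ such that $c-\kappa$ is negligible and $\kappa(\id)=\int f_1\phi f_2\dif\mu$.

Each $p\in\{f_1,\phi,f_2\}$ is a conditional expectation of $f$.
Hence $p>0$ a.e.\ on $\{f>0\}$, and $\int_{\{p>0\}}f/p\dif\mu=\mu\{p>0\}\le1$.
By H\"older's inequality and $f\le1$,
\[
\alpha:=\int f\dif\mu
=\int_{\{f>0\}}(f\,f_1\phi f_2)^{1/4}\Bigl(\frac f{f_1}\Bigr)^{1/4}\Bigl(\frac f\phi\Bigr)^{1/4}\Bigl(\frac f{f_2}\Bigr)^{1/4}\dif\mu
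\le\kappa(\id)^{1/4}.
\]
The function $\max(\kappa-\alpha^4+\epsilon,0)$ is thus positive at the identity, and it lies in $\AP(G)$ by the Weierstrass approximation theorem.
By Lemma~\ref{lem:AP}(1) it has a positive multiple $\chi$ with $\UClim_g\chi(g)=1$.
Since $\chi\kappa\in\AP(G)$ and $\chi\kappa\ge(\alpha^4-\epsilon)\chi$, we conclude that
\[
\UClim_g\chi(g)c(g)=\UClim_g\chi(g)\kappa(g)\ge\alpha^4-\epsilon.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pushing $\mu$ forward under $x\mapsto(1_A(T_1^aT_2^bx))_{a,b\in G}$, we may assume that $X=\{0,1\}^{G\times G}$ with the shift actions, so that $X$ is an ergodic system.
Apply Theorem~\ref{thm:weighted} to $f=1_A$ with $\epsilon/2$ in place of $\epsilon$, and let
\[
E:=\{g\in G:c(g)>\mu(A)^4-\epsilon\}.
\]
We claim that $E$ is left syndetic.
Choose finite sets $D_n\subset G$ with $\rho_n(D_n)\to1$.
If the claim fails, then there are $t_n\notin D_n\inv E$, that is, $D_nt_n\cap E=\emptyset$.
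The stationary sequence $F_n=\rho_n*\delta_{t_n}$ then has $F_n(E)\to0$.
As $\chi$ is bounded and non-negative, this forces $\lim_n\int\chi c\dif F_n\le\mu(A)^4-\epsilon$, whereas the limit is at least $\mu(A)^4-\epsilon/2$.

Since $c(g)=\mu(A\cap T_1^{g\inv}A\cap T_{1,2}^{g\inv}A)$, we have $E=R_\epsilon\inv$, so $R_\epsilon$ is right syndetic.
Finally,
\[
\mu(A\cap T_1^gA\cap T_{1,2}^gA)=\mu(A\cap T_2^{g\inv}A\cap T_{1,2}^{g\inv}A).
\]
Thus $R_\epsilon$ is the set $E$ of the system $(X,\mu,T_2,T_1)$, and so it is left syndetic as well.
\end{proof}

\end{document}
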